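\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\coa}{\mathsf{Coalg}\,}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\beh}{\mathsf{beh}}

\begin{document}

\title[Proper Functors and Full Abstractness]
{Proper Functors and Full Abstractness:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
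A functor on an algebraic category is proper if behaviourally equivalent
generators of coalgebras with free finitely generated carrier are always
related by a zig-zag of such coalgebras. Milius proved that this happens
precisely when the colimit of all these coalgebras is a subcoalgebra of the
final one. His proof rests on the theory of sifted colimits. We give a short
proof that needs only the construction of a colimit as a quotient of a
coproduct. An equality in that quotient is derived by finitely many
replacements of subterms, and each replacement is realized by a span of
coalgebra morphisms. Thus the derivation itself is the required zig-zag.
\end{abstract}

\maketitle

\section{Introduction}

In the coalgebraic theory of systems~\cite{rutten}, a functor $F$ specifies
a type of system, and the final coalgebra $\nu F$ collects all behaviours of
that type. Systems with side effects, such as non-deterministic, weighted or
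probabilistic automata, are modelled by functors on categories of algebras.
Determinizing a finite system of this kind~\cite{sbbr} produces a coalgebra
whose carrier is a free finitely generated algebra, an \emph{ffg-coalgebra}
for short. The colimit $\varphi F$ of all ffg-coalgebras is therefore a
natural semantic domain for finite systems. One wants to know when it is
\emph{fully abstract}, i.e.~a subcoalgebra of $\nu F$. This question arises
in completeness proofs for regular expression calculi~\cite{bms}.

Milius~\cite{milius17,milius18} answered it by extending the proper
semirings of \'Esik and Maletti~\cite{em} to \emph{proper functors}. His
main theorem~\cite[Theorem~5.6]{milius18} states that $\varphi F$ is fully
abstract if and only if $F$ is proper. The proof imports three results
from~\cite{arv}: categories with finite coproducts are sifted, the forgetful
functor of an algebraic category preserves sifted colimits, and so do the
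hom-functors of free finitely generated algebras. From these he derives a
factorization lemma and a description of $\varphi F$ as a colimit of sets.

The aim of this note is to prove the same theorem
(Theorem~\ref{thm:main}) without any of these results. We write $\varphi F$
in the usual way, as the coproduct of all ffg-coalgebras modulo the
equations $a=f(a)$, where $f\colon E\to E'$ is a coalgebra morphism and
$a\in E$. A derivation from these equations is finite, so it takes place
inside a single ffg-coalgebra $B$. Each step replaces a term $t(a,\bar w)$
by $t(f(a),\bar w)$, or conversely. These two terms are the images of one
element under the span
\[
  B \xleftarrow{\ [\text{inclusion},\,\id]\ } E+B
    \xrightarrow{\ [f,\,\id]\ } B .
\]
Putting the spans side by side gives the zig-zag that properness asks for.
The other implication follows by adjoining two generators to $B$.

Some ingredients are due to others. The description of a generated
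congruence by chains of replacements is Mal'cev's~\cite{malcev} (see
also~\cite{bs}); we include its short proof. Finite coproducts of
ffg-coalgebras, and the transport of a coalgebra structure along a split
epimorphism, are both used by Milius~\cite[Lemmas~3.6 and~6.2]{milius18}.
Coproducts play a related role in the classical proof that categories with
finite coproducts are sifted~\cite{gu,arv}. What we contribute is the direct
translation of derivations into zig-zags.

In related work, Urbat~\cite{urbat} showed that $\varphi F$ is a fixed point
of $F$ whenever $F$ preserves sifted colimits. Ad\'amek, Milius and
Urbat~\cite{amu} studied it further, again as a sifted colimit, and Sokolova
and Woracek~\cite{sw} proved a number of functors to be proper. We are not
aware of a previous proof of Milius's theorem other than his own.

Section~\ref{sec:prelim} fixes notation and recalls the textbook facts we
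use. Section~\ref{sec:prop} states the theorem and its consequence for the
rational fixed point, Section~\ref{sec:proof} contains the proof, and
Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algebras and Coalgebras}

Let $\A$ be an \emph{algebraic category}, i.e.~the category of algebras for
a finitary monad $T$ on $\Set$. Equivalently, $\A$ is a variety of algebras
whose operations have finite arity, and this is the view we take. Its
monomorphisms are the injective homomorphisms. The free algebra on a set $X$
is $TX$, and we write $x$ also for the element of $TX$ given by a generator
$x\in X$.

\begin{rem}\label{rem:basic}
\begin{enumerate}
\item Every element of $TX$ is the value of a term in finitely many
  generators, and $\coprod_i TX_i=T(\coprod_i X_i)$.
\item For $X\subseteq Y$ we regard $TX$ as a subalgebra of $TY$. Indeed,
  unless $TX$ is empty, the canonical map $TX\to TY$ has a left inverse,
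  which sends the generators in $Y\setminus X$ to any element of $TX$.
\item The colimit of a small diagram in $\A$ is the coproduct of its objects
  modulo the congruence generated by the pairs $(a,f(a))$, where $f$ is a
  morphism of the diagram and $a$ lies in its domain. Indeed, homomorphisms
  out of this quotient are the same thing as cocones.
\end{enumerate}
\end{rem}

A \emph{coalgebra} for a functor $F\colon\A\to\A$ is an algebra $C$ with a
homomorphism $c\colon C\to FC$. A \emph{coalgebra morphism}
$f\colon(C,c)\to(D,d)$ is a homomorphism with $d\cdot f=Ff\cdot c$. We
usually denote a coalgebra by its carrier. Colimits in the category $\coa F$
of coalgebras are formed in $\A$ (see e.g.~\cite[Proposition~4.3]{adamek}).

If a final coalgebra $\nu F$ exists, we write $\beh_C\colon C\to\nu F$ for
the unique coalgebra morphism. Elements $x\in C$ and $y\in D$ are
\emph{behaviourally equivalent} if some pair of coalgebra morphisms
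$C\to Z\leftarrow D$ merges them. By finality, this holds iff
$\beh_C(x)=\beh_D(y)$.

\subsection{Generated Congruences}

Let $A$ be an algebra and $P\subseteq A\times A$. Call $u,v\in A$
\emph{neighbours} if
\[
  \{u,v\}=\{t(a,\bar w),\,t(a',\bar w)\}
\]
for some $(a,a')\in P$, some term $t$ and some finite tuple $\bar w$ in $A$.

\begin{lem}[Mal'cev]\label{lem:chain}
If $(u,v)$ lies in the congruence generated by $P$, then there is a chain
$u=u_0,u_1,\dots,u_n=v$, $n\geq0$, in which consecutive elements are
neighbours.
\end{lem}

\begin{proof}
Being joined by a chain is an equivalence relation containing $P$. An
operation with all but one argument fixed sends neighbours to neighbours
(enlarge $t$ and $\bar w$), and hence chains to chains. Changing the
arguments one at a time, we see that the relation is a congruence.
\end{proof}

\section{Proper Functors and Full Abstractness of $\varphi F$}
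\label{sec:prop}

\begin{asm}
From now on, $F\colon\A\to\A$ is any functor that has a final coalgebra.
\end{asm}

This covers the setting of~\cite{milius18}, where $F$ is finitary and
preserves surjections, because finitary functors on $\A$ have final
coalgebras~\cite{ar}.

\begin{nota}
An \emph{ffg-coalgebra} is a coalgebra carried by $TX$ for a finite set $X$.
By Remark~\ref{rem:basic}(1), a finite coproduct of ffg-coalgebras is an
ffg-coalgebra. We write $\varphi F$ for the colimit in $\coa F$ of the
(essentially small) diagram of all ffg-coalgebras and all coalgebra
morphisms between them. Its injections are denoted by
$\inj_C\colon C\to\varphi F$, and $m\colon\varphi F\to\nu F$ is the unique
coalgebra morphism. By finality,
\begin{equation}\label{eq:beh}
  m\cdot\inj_C=\beh_C\qquad\text{for every ffg-coalgebra $C$.}
\end{equation}
\end{nota}

\begin{defi}[{\cite[Definition~5.2]{milius18}}]
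A \emph{zig-zag} is a diagram
\[
  Z_0\to Z_1\leftarrow Z_2\to\cdots\to Z_{k-1}\leftarrow Z_k
\]
of ffg-coalgebras and coalgebra morphisms. It \emph{relates} $z_0\in Z_0$
and $z_k\in Z_k$ if there are $z_i\in Z_i$, $0<i<k$, such that every arrow
maps the chosen element of its domain to that of its codomain.

The functor $F$ is \emph{proper} if, for all ffg-coalgebras $(TX,c)$ and
$(TY,d)$, any behaviourally equivalent generators $x\in X$ and $y\in Y$ are
related by a zig-zag from $(TX,c)$ to $(TY,d)$.
\end{defi}

\begin{thm}[Milius]\label{thm:main}
The functor $F$ is proper if and only if $\varphi F$ is a subcoalgebra of
$\nu F$, i.e.~$m$ is injective.
\end{thm}

Before proving this in Section~\ref{sec:proof}, we record its main
consequence, with the argument of~\cite[Proposition~3.9 and
Corollary~5.7]{milius18}. The \emph{rational fixed point} $\varrho F$ of a
finitary functor is the colimit of all coalgebras with finitely presentable
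carrier~\cite{amv}.

\begin{cor}
If $F$ is finitary, preserves surjections and is proper, then
$\varrho F\cong\varphi F$ is a subcoalgebra of $\nu F$.
\end{cor}

\begin{proof}
The canonical morphism $h\colon\varphi F\to\varrho F$ is injective since $m$
factors through it. Given a coalgebra $(A,a)$ with $A$ finitely presentable,
choose a surjective homomorphism $e\colon TX\to A$ with $X$ finite. As $Fe$
is surjective and $TX$ is free, there is $c\colon TX\to FTX$ with
$Fe\cdot c=a\cdot e$. So $(A,a)$ has the same image in $\varrho F$ as the
ffg-coalgebra $(TX,c)$, and this image lies in that of $h$. These images
generate $\varrho F$, whence $h$ is surjective.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{nota}
Choose a set $\R$ containing one ffg-coalgebra from each isomorphism class,
and form the coalgebra $S=\coprod_{C\in\R}C$. By Remark~\ref{rem:basic}(3),
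the morphism
\[
  q=[\inj_C]_{C\in\R}\colon S\to\varphi F
\]
is surjective, and its kernel is the congruence generated by
\[
  P=\{(a,f(a))\mid f\colon E\to E' \text{ a coalgebra morphism, }
      E,E'\in\R,\ a\in E\}.
\]
A \emph{block} is the coproduct of a finite subset of $\R$. By
Remark~\ref{rem:basic}(1) and~(2), blocks are ffg-subcoalgebras of $S$, and
every finite subset of $S$ lies in a block. On a block $B$ the map $q$
agrees with $\inj_B$, since both restrict to $\inj_C$ on every summand $C$
of $B$.
\end{nota}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
``$\Rightarrow$'' Let $F$ be proper, and let $u,v\in S$ satisfy
$m(q(u))=m(q(v))$. We must show that $q(u)=q(v)$. Choose a block $B=(TX,b)$
containing $u$ and $v$, and add two new generators: $Y=X+\{x,y\}$. Let
$s\colon TX\to TY$ be the inclusion, and let $p\colon TY\to TX$ be the
homomorphism that fixes $X$ and sends $x$ to $u$ and $y$ to $v$. Since
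$p\cdot s=\id$, the map $p$ is a coalgebra morphism from the ffg-coalgebra
\[
  B'=(TY,\ Fs\cdot b\cdot p)
\]
to $B$. Hence $\inj_{B'}(x)=\inj_B(u)=q(u)$, and likewise
$\inj_{B'}(y)=q(v)$. By~\eqref{eq:beh}, the generators $x$ and $y$ are
behaviourally equivalent, so a zig-zag relates them. The colimit injections
form a cocone and therefore merge elements related by a zig-zag. Thus
$q(u)=q(v)$.

\smallskip
``$\Leftarrow$'' Let $m$ be injective, and let $x\in C$ and $y\in D$ be
behaviourally equivalent elements of ffg-coalgebras. Up to isomorphism,
$C,D\in\R$. Then $q(x)=q(y)$ by~\eqref{eq:beh}. So Lemma~\ref{lem:chain}
yields a chain $x=u_0,\dots,u_n=y$ in $S$ with
\[
  \{u_{i-1},u_i\}=\{t_i(a_i,\bar w_i),\ t_i(f_i(a_i),\bar w_i)\}
  \qquad(1\le i\le n),
\]
where $f_i\colon E_i\to E_i'$ is a coalgebra morphism between members of
$\R$ and $a_i\in E_i$. Choose a block $B$ that has $C$, $D$ and all $E_i$,
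$E_i'$ among its summands and contains the entries of all $\bar w_i$. Let
$j_i\colon E_i\to B$ and $j_i'\colon E_i'\to B$ be the inclusions. The two
coalgebra morphisms
\begin{equation}\label{eq:span}
  B\xleftarrow{\ [j_i,\,\id]\ }E_i+B\xrightarrow{\ [j_i'\cdot f_i,\,\id]\ }B
\end{equation}
preserve terms, so they send the element $t_i(\inl(a_i),\inr(\bar w_i))$ of
the ffg-coalgebra $E_i+B$ to $t_i(a_i,\bar w_i)$ and
$t_i(f_i(a_i),\bar w_i)$, respectively. Orient each span so that $u_{i-1}$
is on the left and $u_i$ on the right. Together with the inclusions of $C$
and $D$ into $B$, the spans form a zig-zag
\[
  \xymatrix@C=1em@R=1.4em{
    C\ar[rd] && E_1+B\ar[ld]\ar[rd] && \cdots\ar[ld]\ar[rd] &&
    E_n+B\ar[ld]\ar[rd] && D\ar[ld]\\
    & B && B && B && B
  }
\]
relating $x$ and $y$. Hence $F$ is proper.
\end{proof}

The extra copy of $E_i$ in~\eqref{eq:span} is what makes the argument work.
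It lets $f_i$ act on $a_i$ while $\bar w_i$ stays fixed, even if generators
of $E_i$ occur in $\bar w_i$.

\begin{exa}
For $FX=\mathbb S\times X^\Sigma$ on the semimodules over a semiring
$\mathbb S$, the ffg-coalgebras are the weighted automata (without initial
vector), their morphisms are simulation matrices, and $E_i+B$ is a disjoint
union of automata. If $J$ and $H$ are the matrices of $j_i$ and
$j_i'\cdot f_i$, then~\eqref{eq:span} consists of the two simulations
$\binom{J}{I}$ and $\binom{H}{I}$. They send the row vector $(a,w)$ to
$aJ+w$ and $aH+w$, respectively.
\end{exa}

\section{Conclusions and Further Work}\label{sec:con}

We have proved Milius's characterization of proper functors from the
elementary construction of colimits in a variety. Each implication comes
down to one explicit construction: the coalgebra $B'$ for the first, and the
span~\eqref{eq:span} for the second. Nothing is required of $F$ beyond the
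existence of $\nu F$.

The proof turns a derivation with $n$ steps into a zig-zag with $n$ spans.
For the functors treated in~\cite{sw}, zig-zags with at most three
intermediate nodes suffice. It would be interesting to know which proper
functors admit such a uniform bound.

\begin{thebibliography}{99}

\bibitem{adamek}
J.~Ad\'amek. Introduction to coalgebra.
\emph{Theory Appl. Categ.}, 14:157--199, 2005.

\bibitem{amu}
J.~Ad\'amek, S.~Milius, and H.~Urbat. On the behaviour of coalgebras with
side effects and algebras with effectful iteration. arXiv:1911.06346.

\bibitem{amv}
J.~Ad\'amek, S.~Milius, and J.~Velebil. Iterative algebras at work.
\emph{Math. Structures Comput. Sci.}, 16(6):1085--1131, 2006.

\bibitem{ar}
J.~Ad\'amek and J.~Rosick\'y.
\emph{Locally Presentable and Accessible Categories}.
Cambridge University Press, 1994.

\bibitem{arv}
J.~Ad\'amek, J.~Rosick\'y, and E.~M. Vitale. \emph{Algebraic Theories}.
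Cambridge University Press, 2011.

\bibitem{bms}
M.~M. Bonsangue, S.~Milius, and A.~Silva. Sound and complete axiomatizations
of coalgebraic language equivalence.
\emph{ACM Trans. Comput. Log.}, 14(1:7), 2013.

\bibitem{bs}
S.~Burris and H.~P. Sankappanavar. \emph{A Course in Universal Algebra}.
Springer, 1981.

\bibitem{em}
Z.~\'Esik and A.~Maletti. Simulation vs.\ equivalence.
In \emph{Proc.\ Foundations of Computer Science (FCS 2010)}.
CSREA Press, 2010.

\bibitem{gu}
P.~Gabriel and F.~Ulmer. \emph{Lokal pr\"asentierbare Kategorien}.
Lecture Notes in Math.~221. Springer, 1971.

\bibitem{malcev}
A.~I. Mal'cev. On the general theory of algebraic systems (in Russian).
\emph{Mat. Sb.}, 35(77):3--20, 1954.

\bibitem{milius17}
S.~Milius. Proper functors and their rational fixed point.
In \emph{Proc.\ CALCO 2017}, LIPIcs~72, 18:1--18:16, 2017.

\bibitem{milius18}
S.~Milius. Proper functors and fixed points for finite behaviour.
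\emph{Log. Methods Comput. Sci.}, 14(3:22):1--32, 2018. arXiv:1705.09198.

\bibitem{rutten}
J.~J. M.~M. Rutten. Universal coalgebra: a theory of systems.
\emph{Theoret. Comput. Sci.}, 249:3--80, 2000.

\bibitem{sbbr}
A.~Silva, F.~Bonchi, M.~M. Bonsangue, and J.~J. M.~M. Rutten. Generalizing
determinization from automata to coalgebras.
\emph{Log. Methods Comput. Sci.}, 9(1:9), 2013.

\bibitem{sw}
A.~Sokolova and H.~Woracek. Proper semirings and proper convex functors.
In \emph{Proc.\ FoSSaCS 2018}. Springer, 2018. arXiv:1802.07830.

\bibitem{urbat}
H.~Urbat. Finite behaviours and finitary corecursion.
In \emph{Proc.\ CALCO 2017}, LIPIcs~72, 24:1--24:16, 2017.

\end{thebibliography}

\end{document}
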